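# The Exact Cost of Translating Families of DFAs to Deterministic Parity Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saturated family of DFAs (FDFA) of size $(n,k)$ represents an $\omega$-regular language by a leading automaton with $n$ states and progress automata with at most $k$ states each. Angluin, Boker and Fisman proved that translating it to a deterministic parity automaton (DPA) may require $2^{\Omega(\sqrt k)}$ states, and that $2^{O(n^2k^3\log nk)}$ states suffice.

We determine the worst case exactly, for every $n$ and $k$. With colors on transitions it is $n\cdot g(k-1)$, where $g(h)$ is the largest product $m_1\cdots m_d$ of positive integers with $\sum_i(m_i+1)\le h$. This number is at most $n\cdot4^{(k-1)/5}$, with equality when $k\equiv1\pmod 5$. The same value holds for deterministic Rabin and Streett automata. With colors on states, the worst case is $\Theta(n\cdot4^{k/5})$. In particular, the cost is only linear in the size of the leading automaton.

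## 1. Introduction

An $\omega$-regular language is determined by its ultimately periodic words. It can therefore be described by automata on finite words that read a pair $(u,v)$ in place of $uv^\omega$. This idea underlies the representations of [CNP93, Kla94, MS97] and the *families of DFAs* that Angluin and Fisman use for learning [AF16]. In an FDFA, a leading automaton reads the prefix, and the state it reaches selects a progress DFA that reads the period. The FDFA is *saturated* if its answer depends only on the word $uv^\omega$.

Angluin, Boker and Fisman [ABF18] showed that saturated FDFAs have cheap Boolean operations and decision procedures, and yet can be exponentially smaller than DPAs. They gave FDFAs of size $(m+1,m^2)$ whose DPAs need $2^{m-1}$ states. Their translation of an FDFA of size $(n,k)$ to a DPA determinizes a Büchi automaton and yields $2^{O(n^2k^3\log nk)}$ states.

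Bohn and Löding [BL24] later gave a direct construction of a DPA from the syntactic family of right congruences. It is exponential only in the number of colors that the language needs. It is thus polynomial when that number is fixed, but in general the number grows with $k$. Moreover, the syntactic family can be exponentially larger than a saturated FDFA for the same language [Kla94, BLLS25]. Recent work shows that some tasks need no translation at all: both saturation checking [BLLS25] and model checking of Markov chains [BKS26] take polynomial time.

This leaves two questions about the translation. Does the leading automaton contribute to the exponential blowup? And what is the true growth rate in the size of the progress automata?

We answer both. Every saturated FDFA of size $(n,k)$ has an equivalent transition-colored DPA with at most
$$n\cdot g(k-1)\ \le\ n\cdot 4^{(k-1)/5}\ <\ n\cdot1.32^k$$
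states and at most $k+1$ colors. For every $n$ and $k$, there is a saturated FDFA for which not a single state can be saved, even with a Rabin condition. For the state-colored automata of [ABF18], the worst case lies between $n\cdot g(k-1)$ and $9n\cdot g(k-1)$. These results are collected in Theorem 5.4.

Our translation refines the leading automaton repeatedly. The loops at a state form a monoid with at most $k$ elements. Each refinement replaces a state by several copies whose monoids are simpler. The main step is a potential inequality (Lemma 4.6), which bounds the final number of copies of a state in terms of its own monoid, regardless of the rest of the automaton.

Several ingredients come from earlier work. Colcombet [Col11] uses Green's relations to build a DPA from a semigroup, with states that are chains in the $\mathcal J$-order. The round-robin traversal of a tree comes from Zielonka trees [Zie98, DJW97], and our lower bound is an instance of the standard argument for Muller conditions. Keeping a separate tree for each state follows the alternating cycle decomposition of Casares, Colcombet and Fijalkow [CCF21]. That decomposition starts from a Muller condition on a given graph. The leading automaton of an FDFA need not support such a condition, so we have to refine the graph and account for the cost of doing so.

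## 2. Preliminaries

**Automata.** Automata are deterministic and complete. We write $\mathcal A(u)$ for the state that $\mathcal A$ reaches on $u$.

A *DPA* assigns positive integers, called colors, to its states. A run is accepting if the least color seen infinitely often is odd. A *tDPA* is defined in the same way, with colors on transitions.

A *Rabin* condition is a set of pairs $(E,F)$ of sets of states, or of transitions. A run is accepting if, for some pair, it meets $E$ finitely often and $F$ infinitely often. A *Streett* condition is the negation of a Rabin condition. A parity condition is a special case of both. A condition on states can be moved to the transitions without adding states.

**Semigroups.** Let $S$ be a finite semigroup, and let $S^1$ be $S$ with an identity adjoined. We write $x\le y$ if $x\in S^1yS^1$. Green's relations are defined as follows: $x\mathrel{\mathcal J}y$ if $x\le y\le x$; $x\mathrel{\mathcal L}y$ if $S^1x=S^1y$; and $x\mathrel{\mathcal R}y$ if $xS^1=yS^1$. The preorder $\le$ induces a partial order on the $\mathcal J$-classes. For a class $J$, we write $x\ge J$ if $x\ge y$ for the elements $y$ of $J$.

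Every element of $S$ has an idempotent power. We also use three standard facts [Pin86].

- **(S1)** If $xy\mathrel{\mathcal J}x$ then $xy\mathrel{\mathcal R}x$. If $xy\mathrel{\mathcal J}y$ then $xy\mathrel{\mathcal L}y$.
- **(S2)** Within a $\mathcal J$-class, every $\mathcal L$-class meets every $\mathcal R$-class.
- **(S3)** If $e$ and $f$ are $\mathcal J$-equivalent idempotents, then $e=xy$ and $f=yx$ for some $x,y\in S$.

A finite monoid $M$ has a least $\mathcal J$-class $K(M)$, its *kernel*, which is also its least nonempty ideal. We put $M^\circ=M\setminus K(M)$. Submonoids are required to contain the identity.

**The function $g$.** For an integer $h\ge0$, let
$$g(h)=\max\Big\{m_1\cdots m_d\ \Big|\ d\ge0,\ \ m_i\in\{1,2,\dots\},\ \ \sum_{i=1}^d(m_i+1)\le h\Big\},$$
where the empty product is $1$. The values for $h=0,\dots,10$ are $1,1,1,2,3,4,5,6,9,12,16$.

**Lemma 2.1.** *The function $g$ is nondecreasing and satisfies the following.*

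1. *$g(h)g(h')\le g(h+h')$, and $m\cdot g(h)\le g(h+m+1)$ for $m\ge1$.*
2. *$4^{\lfloor h/5\rfloor}\le g(h)\le4^{h/5}$.*
3. *$g(h)+(s-1)g(h-2)\le g(h+s)$ for $h,s\ge2$.*

*Proof.* Monotonicity and (1) follow from the definition.

For the lower bound in (2), take all factors equal to $4$. The upper bound follows from $m^5\le4^{m+1}$. This holds for $m\le4$ by inspection, and then by induction because $(5/4)^5<4$.

For (3), item (1) gives $g(h-2)\le g(h+s)/(s+1)$. It therefore suffices to show that $g(h+s)\ge\frac{s+1}2g(h)$. If $s\ge3$, this follows from $g(h+s)\ge(s-1)g(h)$. If $s=2$, take a nonempty product attaining $g(h)$, which exists since $h\ge2$, and pick a factor $m$. If $m\le4$, replace it by $m+2$. Otherwise, replace it by the two factors $3$ and $m-2$. In both cases $\sum(m_i+1)$ grows by $2$, and the product is multiplied by at least $3/2$. ∎

## 3. Families of DFAs (FDFAs)

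We use the model of [ABF18].

**Definition 3.1.** An *FDFA* $\mathcal F$ consists of a *leading automaton* $\mathcal Q=(\Sigma,Q,\iota,\delta)$ and a *progress DFA* $\mathcal P_q$ for each $q\in Q$.

- Its *size* is $(|Q|,\max_q|\mathcal P_q|)$.
- The *normalization* of $(u,v)\in\Sigma^*\times\Sigma^+$ is $(uv^i,v^j)$, for the least $i\ge0$, and then the least $j\ge1$, with $\mathcal Q(uv^i)=\mathcal Q(uv^{i+j})$.
- $\mathcal F$ *accepts* $(u,v)$ if $\mathcal P_{\mathcal Q(u')}$ accepts $v'$, where $(u',v')$ is the normalization of $(u,v)$.
- $\mathcal F$ is *saturated* if acceptance of $(u,v)$ depends only on $uv^\omega$.
- $\mathcal F$ *characterizes* an $\omega$-regular language $L$ if it accepts exactly the pairs $(u,v)$ with $uv^\omega\in L$. An automaton for $L$ is then *equivalent* to $\mathcal F$.

A pair with $\mathcal Q(u)=\mathcal Q(uv)$ is its own normalization.

From here to the end of Section 5.1, we fix a saturated FDFA $\mathcal F$ of size $(n,k)$. We may assume that all states of $\mathcal Q$ are reachable.

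For $q\in Q$, write $u\approx_qv$ if both of the following hold:

- $\delta(q,u)=\delta(q,v)$;
- for every $z\in\Sigma^*$ with $\delta(q,uz)=q$, the DFA $\mathcal P_q$ accepts $uz$ iff it accepts $vz$.

Saturation makes acceptance invariant under rotating the period, a property called loopshift-stability in [BLLS25]. As a result, these relations are compatible with concatenation on both sides.

**Lemma 3.2.** *Let $q,r\in Q$ and $x\in\Sigma^*$ satisfy $\delta(r,x)=q$.*

1. *If $\delta(q,y)=r$, then $\mathcal P_r$ accepts $xy$ iff $\mathcal P_q$ accepts $yx$.*
2. *If $u\approx_qv$, then $xu\approx_rxv$, and $uy\approx_qvy$ for every word $y$.*
3. *For each $q'\in Q$, the words leading from $q$ to $q'$ fall into at most $k$ classes of $\approx_q$.*

*Proof.* (1) The claim is trivial if $xy$ is empty. Otherwise, choose $t$ with $\mathcal Q(t)=r$. The pairs $(t,xy)$ and $(tx,yx)$ are their own normalizations and represent the same word, so saturation applies.

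(2) The claim about $uy$ is immediate from the definition. For the other claim, let $\delta(r,xuz)=r$, so that $\delta(q,uzx)=q$. By (1) and the assumption, $\mathcal P_r$ accepts $xuz$ iff $\mathcal P_q$ accepts $uzx$, iff $\mathcal P_q$ accepts $vzx$, iff $\mathcal P_r$ accepts $xvz$.

(3) Two such words that reach the same state of $\mathcal P_q$ are equivalent. ∎

## 4. Refining the Leading Automaton

We describe a single refinement step and bound its cost. Section 5 iterates this step.

### Cells and their semigroups

**Definition 4.1.** A *cell* is a finite strongly connected graph $G$ with edges labeled by letters, together with a map $\pi$ from its vertices to $Q$, such that:

- every vertex has at most one outgoing edge for each letter;
- every edge $p\xrightarrow{a}p'$ satisfies $\delta(\pi(p),a)=\pi(p')$.

A single vertex without edges counts as strongly connected.

Every strongly connected component (SCC) of $\mathcal Q$ is a cell.

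Consider a possibly empty path of $G$ from $p$ to $p'$ with label $u$. Its *arrow* is $(p,[u],p')$, where $[u]$ is the $\approx_{\pi(p)}$-class of $u$. This arrow has *source* $p$ and *target* $p'$. The arrow of the empty path at $p$ is denoted $1_p$.

By Lemma 3.2, the arrows together with a new element $0$ form a finite semigroup $S=S(G)$. The product is
$$(p,[u],p')\,(p',[v],p'')=(p,[uv],p''),$$
and all other products are $0$. Every $x\in S$ belongs to $xS\cap Sx$, so there is no need to adjoin an identity. Arrows that are $\mathcal L$-equivalent have the same target, and arrows that are $\mathcal R$-equivalent have the same source.

The arrows from $p$ to $p$ form the *loop monoid* $M(p)$. By Lemma 3.2(3), $|M(p)|\le k$. If $x,y\in M(p)$ and $x=ayb$ in $S$, then $a,b\in M(p)$. Hence the preorder $\le$ of $S$ restricts to that of $M(p)$.

By strong connectivity, at every vertex there is a closed path that contains a representative of every arrow as a subpath. The arrows therefore have a least $\mathcal J$-class $K(G)$, and
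$$K(G)\cap M(p)=K(M(p))\qquad\text{for every vertex }p.$$
In particular, $K(G)$ contains an idempotent.

An arrow $(p,[u],p)$ is *accepting* if $\mathcal P_{\pi(p)}$ accepts $u$. This does not depend on the representative $u$. By (S3) and Lemma 3.2(1), either all idempotents of $K(G)$ are accepting or none is. We call the cell $G$ *accepting* in the first case and *rejecting* in the second.

### Monitors

The status of $G$ decides the closed paths whose arrows are idempotents of $K(G)$. To handle the other idempotents, we pass to new graphs.

An *atom* of $G$ is a minimal element among the $\mathcal J$-classes of arrows that contain an idempotent and differ from $K(G)$. Distinct atoms are incomparable. Every idempotent arrow $e\notin K(G)$ satisfies $e\ge J$ for some atom $J$.

For an atom $J$ and an arrow $x$ with target $p$, let
$$\mathrm{Fol}_J(x)=\{z\in S\mid xz\ge J\}.$$
This set is nonempty iff $x\ge J$, in which case it contains $1_p$. It depends only on the $\mathcal L$-class of $x$. Also, $\mathrm{Fol}_J(xy)=\{z\mid yz\in\mathrm{Fol}_J(x)\}$, so the edges in the following definition are well defined.

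**Definition 4.2.** The *monitor* of an atom $J$ is the following graph.

- Its vertices *over* $p$ are the triples $(p,J,\mathrm{Fol}_J(x))$, where $x\ge J$ has target $p$.
- Let $p\xrightarrow{a}p'$ be an edge of $G$ with arrow $y$. If $xy\ge J$, the monitor has an $a$-edge from $(p,J,\mathrm{Fol}_J(x))$ to $(p',J,\mathrm{Fol}_J(xy))$.

The atom $J$ is *available* at $p$ if its monitor has a vertex over $p$, or equivalently if $1_p\ge J$. In that case, $(p,J,\mathrm{Fol}_J(1_p))$ is its *fresh* vertex over $p$. From this vertex, the monitor can follow a path of $G$ starting at $p$ iff the arrow of the path is $\ge J$.

The *children* of $p$ are the vertices over $p$ in all the monitors of $G$. For a child $c$ of $p$, we put $\pi(c)=\pi(p)$. The SCCs of the monitors are then cells, called the *child cells* of $G$.

A closed path at $c$ projects to a closed path at $p$ with the same label. We therefore regard the loop monoid $M(c)$, taken in the cell of $c$, as a submonoid of $M(p)$.

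The next lemma shows that the number of children of $p$ is controlled by the loops at $p$, however large $G$ is.

**Lemma 4.3.** *Let $J$ be available at $p$. There is an integer $t\ge1$ with $t^2\le|J\cap M(p)|$ such that the monitor of $J$ has at most $2^t-1$ vertices over $p$. If $J\cap M(p)$ is closed under products, the monitor has exactly one vertex over $p$.*

*Proof.* Let $\mathbf L$ be the set of $\mathcal L$-classes in $J$ with target $p$. Let $\mathbf R$ be the set of $\mathcal R$-classes in $J$ with source $p$. For $x',z'\in J$, whether $x'z'\in J$ depends only on the $\mathcal L$-class of $x'$ and the $\mathcal R$-class of $z'$. When it holds, we call these two classes *compatible*.

Let $x$ have target $p$ and let $z$ have source $p$. We claim that
$$xz\ge J\iff x'z'\in J\ \text{ for some }x'\in J\cap Sx\text{ and }z'\in J\cap zS.\tag{1}$$
The right side implies the left because $x'z'\le xz$. Conversely, suppose that $axzb=e$ for an idempotent $e\in J$. Put $x'=eax$ and $z'=zbe$. Then $x'z'=e$ and $x',z'\le e$, so $x',z'\in J$. This proves (1).

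For $x\ge J$ with target $p$, let $A(x)\subseteq\mathbf L$ consist of the classes that meet $Sx$. Let $C(x)\subseteq\mathbf R$ consist of the classes compatible with some member of $A(x)$. Both sets are nonempty, by (1) with $z=1_p$.

The set $A(x)$ determines $C(x)$, and by (1), $C(x)$ determines $\mathrm{Fol}_J(x)$. So there are at most $2^t-1$ vertices over $p$, where $t=\min(|\mathbf L|,|\mathbf R|)\ge1$. By (S2), each class in $\mathbf L$ meets each class in $\mathbf R$. These intersections are disjoint and lie in $M(p)$, so $t^2\le|J\cap M(p)|$.

In particular, every class in $\mathbf L$ or $\mathbf R$ meets $M(p)$. If $J\cap M(p)$ is closed under products, it follows that all pairs in $\mathbf L\times\mathbf R$ are compatible. Then $C(x)=\mathbf R$ for every $x$, and there is just one vertex over $p$. ∎

We next locate the monoid of a child inside the monoid of its parent.

**Lemma 4.4.** *Let $c=(p,J,Y)$ be a child of $p$, and let $N=M(c)$.*

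1. *Every $x\in N$ satisfies $x\ge J$.*
2. *If $x\in N\cap J$, then $Y=\mathrm{Fol}_J(x)$.*
3. *The set $N\cap J$ is either empty or equal to $K(N)$.*

*Proof.* Write $Y=\mathrm{Fol}_J(y)$. For $x\in N$ we have $\mathrm{Fol}_J(yx)=Y\ne\emptyset$, so $x\ge yx\ge J$. This is (1). If also $x\in J$, then $yx\mathrel{\mathcal L}x$ by (S1), which gives (2).

Suppose that $N\cap J\ne\emptyset$. By item (1) it is an ideal of $N$, so it contains $K(N)$. Conversely, let $x\in N\cap J$. Choose $z\in K(N)$, and let $e$ be the idempotent power of $xz$. Then $e\in K(N)\subseteq J$ and $e\in xS$, so $e\mathrel{\mathcal R}x$ by (S1). Thus $x\in eS$, and $x=ex\in K(N)$. ∎

### The cost of a refinement

The following potential will bound the number of states that a vertex eventually gives rise to.

**Definition 4.5.** A finite monoid $M$ is *split* if $M^\circ$ is a submonoid of $M$. Its *potential* is
$$\varphi(M)=\begin{cases}g(|M^\circ|-1)&\text{if $M$ is split,}\\ g(|M^\circ|)&\text{otherwise.}\end{cases}$$

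Note that $1\le\varphi(M)\le g(|M^\circ|)$.

**Lemma 4.6.** *Let $p$ be a vertex of a cell, let $M=M(p)$, and let $N_1,\dots,N_s$ be the loop monoids of the $s$ children of $p$. Then $|N_i^\circ|<|M^\circ|$ for every $i$, and*
$$\sum_{i=1}^s\varphi(N_i)\le\varphi(M).$$

*Proof.* We may assume that $s\ge1$. Let $B$ be the set of elements of $M$ that lie in an atom available at $p$, and let $W=M^\circ\setminus B$. Put $b=|B|$ and $w=|W|$. Then $|M^\circ|=w+b$, and $b\ge1$ by Lemma 4.3.

An arrow strictly above an atom lies neither in $K(G)$ nor in any atom. By Lemma 4.4(1), $N_i$ is therefore the disjoint union of
$$B_i=N_i\cap B\qquad\text{and}\qquad W_i=N_i\cap W,$$
and $B_i$ is the intersection of $N_i$ with the atom of the $i$-th child.

By Lemma 4.4(2), an element of $B_i$ determines the $i$-th child, so the sets $B_i$ are pairwise disjoint. By Lemma 4.4(3), $B_i$ is empty or equals $K(N_i)$. Hence $N_i^\circ\subseteq W_i\subseteq W$. This proves the first assertion, and it shows that $\varphi(N_i)\le g(w)$.

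We also have the following sharper bound:
$$\text{if $W_i$ is a submonoid, then }\varphi(N_i)\le g(|W_i|-1).\tag{2}$$
Indeed, if $B_i=\emptyset$, then $N_i=W_i$ and so $|N_i^\circ|\le|W_i|-1$. Otherwise $N_i^\circ=W_i$, and $N_i$ is split.

*Case 1: $M$ is split.* Let $J$ and $J'$ be available atoms, and take $x\in J\cap M$ and $y\in J'\cap M$. The idempotent power $e$ of $xy$ lies in $M^\circ$, hence outside $K(G)$, and it is below both $x$ and $y$. By minimality of atoms, the class of $e$ equals both $J$ and $J'$. Since $e\le xy\le x$, we also get $xy\in J$.

So only one atom is available, and its intersection with $M$ is closed under products. Lemma 4.3 gives $s=1$, and
$$\varphi(N_1)\le g(w)\le g(w+b-1)=\varphi(M).$$

In the remaining cases $M$ is not split, so $\varphi(M)=g(w+b)$. The claim is then clear if $s=1$.

*Case 2: $s>b$.* For each available atom $J$, let $t_J$ be the integer given by Lemma 4.3. Then
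$$s\le\sum_J(2^{t_J}-1)\qquad\text{and}\qquad b\ge\sum_Jt_J^2.$$
Since $2^t-1\le t^2$ for $1\le t\le4$, the largest $t_J$, which we call $t$, is at least $5$.

Let $h=\lfloor b/5\rfloor$. From $b\ge t^2\ge5t$ we get $h\ge t\ge5$, and thus $b\le5h+4\le2^h$. At most $b$ atoms are available, so $s\le b\,2^t\le4^h\le g(b)$. By Lemma 2.1(1),
$$\sum_i\varphi(N_i)\le g(b)g(w)\le g(w+b).$$

*Case 3: $2\le s\le b$.* The identity lies in $N_1\cap N_2\subseteq W$, so $w\ge1$. If $\varphi(N_i)\le g(w-1)$ for all $i$, then Lemma 2.1(1) gives
$$\sum_i\varphi(N_i)\le s\cdot g(w-1)\le g(w+s)\le g(w+b).$$

Otherwise, say $\varphi(N_1)>g(w-1)$. Then $N_1^\circ=W_1=W$, and by (2), $W$ is not a submonoid. For $i\ne1$, the disjointness of $B_i$ and $B_1$ gives $W_i=N_i\cap N_1$, which is a submonoid. So $W_i$ is a nonempty proper subset of $W$. Consequently $w\ge2$, and (2) gives $\varphi(N_i)\le g(w-2)$. By Lemma 2.1(3),
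$$\sum_i\varphi(N_i)\le g(w)+(s-1)g(w-2)\le g(w+s)\le g(w+b).\qquad∎$$

## 5. Translating to Deterministic $\omega$-Automata

We first construct a parity automaton by iterating the refinement. We then show that its number of states is optimal in the worst case.

### 5.1. The upper bound

Start with the SCCs of $\mathcal Q$, and form their child cells, the child cells of those, and so on. The vertices of all these cells, with the child relation, form the *refinement forest* of $\mathcal F$. Its roots are the states of $\mathcal Q$.

**Lemma 5.1.** *The refinement forest has depth at most $k-1$. It has at most $n\cdot g(k-1)$ leaves and at most $8n\cdot g(k-1)$ vertices.*

*Proof.* Call $|M(p)^\circ|$ the *rank* of $p$. A root has rank at most $k-1$, and by Lemma 4.6 the rank strictly decreases from parent to child. This bounds the depth.

Let $A$ be an antichain in the tree of a root $q$. By Lemma 4.6 and induction on the tree,
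$$\sum_{p\in A}\varphi(M(p))\le\varphi(M(q))\le g(k-1).$$
The leaves form an antichain, so this tree has at most $g(k-1)$ leaves.

The vertices of any fixed rank also form an antichain. Those of rank $0$ have potential $1$, and those of rank $h+1$ have potential at least $g(h)\ge4^{\lfloor h/5\rfloor}$. The number of vertices in the tree is thus at most
$$g(k-1)\Big(1+\sum_{h\ge0}4^{-\lfloor h/5\rfloor}\Big)=\frac{23}3\,g(k-1).\qquad∎$$

The parity automaton stores one branch of the forest. At each depth it runs one monitor for as long as possible, and when that monitor gets stuck it starts the next one.

**Theorem 5.2.** *Every saturated FDFA of size $(n,k)$ has an equivalent tDPA with at most $n\cdot g(k-1)$ states, and an equivalent DPA with at most $9n\cdot g(k-1)$ states. Both use colors in $\{1,\dots,k+1\}$.*

*Proof.*

*Construction.* We first color the cells, giving accepting cells odd colors and rejecting cells even colors. An SCC $G$ of $\mathcal Q$ gets the color $\kappa(G)\in\{1,2\}$ of the required parity. A child cell gets the least color of the required parity that is at least the color of its parent cell. By Lemma 5.1, no color exceeds $k+1$.

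Fix a cyclic order on the atoms of each cell. For each vertex $c$ of the forest, fix a root-to-leaf branch $\beta(c)$ through $c$.

The states of the tDPA $\mathcal D$ are the root-to-leaf branches, and its initial state is $\beta(\iota)$. Lemma 5.1 gives the bound on the number of states.

Consider a state $(p_0,\dots,p_d)$ and a letter $a$. The *level* of the transition is the largest $i$ such that $p_i$ has an $a$-edge within its own cell. If there is no such $i$, the level is $-1$, the color is $1$, and the next state is $\beta(\delta(p_0,a))$.

Suppose that the level is $i\ge0$, and let $G$ be the cell of $p_i$. Edges of a monitor project to edges of the parent cell. Hence each of $p_0,\dots,p_i$ has an $a$-edge within its cell, and the targets $p'_0,\dots,p'_i$ of these edges form an initial segment of a branch. The transition has color $\kappa(G)$. Its target is given by the first of the following rules that applies.

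- **Move.** If $i<d$ and $p_{i+1}$ has an $a$-edge in its monitor, leading to a vertex $c$, go to $\beta(c)$. By the choice of $i$, this edge leaves the SCC of $p_{i+1}$.
- **Switch.** If some atom of $G$ is available at $p'_i$, select one and go to $\beta(c)$, where $c$ is its fresh vertex over $p'_i$. If $i<d$, select the first available atom after the atom of $p_{i+1}$ in the cyclic order, with that atom itself considered last. If $i=d$, make any fixed selection.
- **Stop.** Otherwise $p'_i$ is a leaf. Go to $(p'_0,\dots,p'_i)$.

In all three cases, the new branch begins with $p'_0,\dots,p'_i$. On every transition, the root of the branch follows $\mathcal Q$.

*Correctness.* Consider a pair $(u,v)\in\Sigma^*\times\Sigma^+$. Since $\mathcal D$ is finite, there are $u'\in uv^*$ and $v'\in v^+$ with $\mathcal D(u')=\mathcal D(u'v')$. The run on $uv^\omega$ eventually repeats the cycle that $\mathcal D$ traverses on $v'$ from this state. We also have $\mathcal Q(u')=\mathcal Q(u'v')$, so no transition on the cycle has level $-1$.

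Let $i$ be the least level on the cycle. The component at depth $i$ follows a closed path $\gamma$, labeled $v'$, in a single cell $G$. Every transition on the cycle has the color of $G$ or of a descendant of $G$, and some transition has the color of $G$. Hence
$$\mathcal D\text{ accepts }uv^\omega\iff G\text{ is accepting.}$$

After replacing $v'$ by a power, we may assume that the arrow $e\in S(G)$ of $\gamma$ is idempotent. The pair $(u',v')$ is its own normalization, so by saturation,
$$\mathcal F\text{ accepts }(u,v)\iff e\text{ is accepting.}$$
It remains to show that $e\in K(G)$.

Suppose not, and choose an atom $J$ with $e\ge J$. Every finite subpath of $\gamma^\omega$ is a subpath of a power of $\gamma$, so its arrow is $\ge e\ge J$. In particular, $J$ is available at every vertex of $\gamma$. Thus every state on the cycle has a component at depth $i+1$, and every transition of level $i$ on the cycle is a move or a switch.

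Except at switches of level $i$, the component at depth $i+1$ follows the edges of a monitor of $G$. If the cycle had no such switch, it would contain a move of level $i$. This component would then follow a closed path that leaves an SCC, which is impossible. So switches of level $i$ occur infinitely often as the cycle is repeated.

Each of these switches advances the current atom in the cyclic order. None of them skips $J$, because $J$ is always available. Hence one of them selects $J$ and enters its fresh vertex. From there the monitor can follow all the rest of $\gamma^\omega$, since every finite subpath has an arrow $\ge J$. So no further switch of level $i$ occurs, a contradiction.

*Colors on states.* For every vertex $c$ of the forest, take a copy of the state $\beta(c)$. Color it $1$ if $c$ is a root, and otherwise give it the color of the cell of the parent of $c$. For every leaf, take one more copy of its branch, with the color of the leaf's own cell.

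Each copy has the outgoing transitions of its original. A transition defined above as going to $\beta(c)$ now enters the copy for $c$. A stop transition enters the additional copy for its leaf. The initial state is the copy for $\iota$.

Every transition now enters a state carrying the color that the transition had in $\mathcal D$, so the language is unchanged. By Lemma 5.1, there are at most $9n\cdot g(k-1)$ states. ∎

### 5.2. The lower bound

The languages below are built from a lattice in which antichains alternate with single elements. A progress automaton only needs the join of the letters it has read. A deterministic $\omega$-automaton needs as many states as there are ways to choose one element from each antichain.

**Lemma 5.3.** *For all $n,k\ge1$, there is a saturated FDFA of size $(n,k)$, over at most $k+2$ letters, such that every equivalent deterministic Rabin automaton has at least $n\cdot g(k-1)$ states. This holds even with acceptance on transitions.*

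*Proof.* Progress automata can be padded with unused states, so it suffices to give them at most $k$ states.

If $k\le2$, then $g(k-1)=1$. Take the words over $\{a,\#\}$ with at least $n-1$ occurrences of $\#$. This language has $n$ distinct residuals, so every deterministic automaton for it has at least $n$ states. It is characterized by a leading automaton that counts $\#$ up to $n-1$, with one-state progress automata. From now on, assume $k\ge3$.

*Construction.* Let $m_1\cdots m_d$, with $d\ge1$, be a product attaining $g(k-1)$. Let $\Lambda$ be the ordered set
$$c_0<A_1<c_1<A_2<\dots<A_d<c_d,$$
where $A_i$ is an antichain of $m_i$ elements. It is a lattice with $1+\sum_i(m_i+1)\le k$ elements. Two distinct elements of $A_i$ have join $c_i$. Put $C=\{c_0,\dots,c_d\}$, and fix $a_*\in A_1$.

The alphabet is $\Sigma=\Lambda\cup\{\#,\flat\}$. For $0\le h<n$, define $\nu_h:\Sigma\to\Lambda$ to be the identity on $\Lambda$, with
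$$\nu_h(\#)=c_0,\qquad\nu_h(\flat)=\begin{cases}c_0&\text{if }h<n-1,\\a_*&\text{if }h=n-1.\end{cases}$$
For an $\omega$-word $\xi$, let $h(\xi)$ be the minimum of $n-1$ and the number of occurrences of $\#$ in $\xi$. Define the $\omega$-regular language
$$L=\Big\{\xi\ \Big|\ \bigvee\{\nu_{h(\xi)}(\sigma)\mid\sigma\text{ occurs infinitely often in }\xi\}\in C\Big\}.$$

The leading automaton counts $\#$ up to $n-1$. The progress automaton of its state $h$ has state set $\Lambda$, initial state $c_0$ and accepting set $C$. On the letter $\sigma$, it goes from $x$ to $x\vee\nu_h(\sigma)$.

If $\mathcal Q(u)=\mathcal Q(uv)=h$, then $h(uv^\omega)=h$, and the letters that occur infinitely often in $uv^\omega$ are those of $v$. So this FDFA characterizes $L$, and in particular it is saturated.

*Lower bound.* Let $\mathcal D$ be a deterministic Rabin automaton for $L$. For $0\le h<n$, let $X_h$ be the set of states that it reaches on words in $\#^h\Lambda^*$. If $h<h'$, the word $\#^{n-1-h'}\flat^\omega$ is accepted from every state of $X_h$ and rejected from every state of $X_{h'}$. The sets $X_h$ are therefore pairwise disjoint.

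Fix $h$. From any state of $X_h$, a word over $\Lambda$ is accepted iff the join of the letters that occur infinitely often in it is in $C$. Let $\Lambda_i=\{x\in\Lambda\mid x\le c_i\}$. We prove by induction on $i$ that every nonempty set $X\subseteq X_h$ closed under the letters of $\Lambda_i$ has at least $m_1\cdots m_i$ states. The case $i=0$ is trivial.

Let $i\ge1$. For each $a\in A_i$, restrict $X$ to the transitions on $\Lambda_{i-1}\cup\{a\}$, and choose a bottom SCC $Z_a$ of this graph. It is closed under these letters, so $|Z_a|\ge m_1\cdots m_{i-1}$ by induction. A cycle through all the transitions of $Z_a$ reads exactly the letters of $\Lambda_{i-1}\cup\{a\}$. Their join is $a$, so the cycle is rejecting.

Suppose that $Z_a$ and $Z_{a'}$ share a state, for some $a\ne a'$ in $A_i$. The two cycles then combine into a cycle whose letters have join $c_i$, and this cycle must be accepting. But a Rabin pair satisfied by the combined cycle is satisfied by one of the two parts, a contradiction. So the $m_i$ sets $Z_a$ are disjoint, which completes the induction.

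Taking $i=d$ gives $|X_h|\ge g(k-1)$ for each of the $n$ values of $h$. ∎

**Theorem 5.4.** *Let $n,k\ge1$, and consider any one of the parity, Rabin and Streett conditions. Over all alphabets and all saturated FDFAs of size $(n,k)$, the worst-case number of states of a smallest equivalent deterministic automaton is:*

1. *exactly $n\cdot g(k-1)$, if acceptance is on transitions; this equals $n\cdot4^{(k-1)/5}$ when $k\equiv1\pmod5$;*
2. *between $n\cdot g(k-1)$ and $9n\cdot g(k-1)$, and hence $\Theta(n\cdot4^{k/5})$, if acceptance is on states.*

*Proof.* Theorem 5.2 gives the upper bounds. Lemma 5.3 gives the lower bounds for parity and Rabin automata.

For Streett automata, take the FDFA of Lemma 5.3 and exchange accepting and rejecting states in its progress automata. The result is a saturated FDFA of the same size for the complement language. A deterministic Streett automaton for the complement yields a Rabin automaton for the original language on the same states, so the same lower bound holds.

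The closed forms follow from Lemma 2.1(2). ∎

## 6. Discussion

The two size parameters of an FDFA play different roles in the translation to a DPA. The leading automaton contributes a linear factor, and the progress automata account for all of the exponential blowup, with base $\sqrt[5]4$. For example, saturated FDFAs with $k=O(\log n)$ have DPAs of polynomial size, and those with bounded $k$ have DPAs of linear size.

The upper bound holds over every alphabet, while the matching examples use up to $k+2$ letters. We have not determined the growth rate over a fixed alphabet, nor the exact cost when the number of colors is a third parameter, which is the setting where the construction of [BL24] is strongest.
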